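\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\bd}{\partial}

\title{The spectral metric is not a length metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Viterbo's spectral metric, with coefficients in a field of positive characteristic, is shown not to be a length metric, even after completion. In cotangent bundles and Euclidean spaces of dimension at least ten, the points reachable from a given point by a path of finite length form a meagre set. We also show that the bounded mod $2$ spectral metric of $\mathbb{C}P^n$, $n\ge2$, induces an unbounded length metric.
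\end{abstract}

\maketitle

\section{Introduction}

\subsection{Lengths of paths for the spectral metric}

Generating function theory equips two spaces with a \emph{spectral metric} $\gamma$ \cite{Vit92}: the group $\Ham_c(\R^{2n})$, and the space $\Lag(N)$ of Lagrangians in $T^*N$ which are Hamiltonian isotopic to the zero section. Here $N$ is a closed connected $n$-manifold, orientable if the coefficients have odd characteristic. The completions of these spaces were introduced in \cite{Hum08} and studied further in \cite{Vit22a,GV24}.

Hofer's metric is an infimum of lengths by definition, whereas $\gamma$ is defined by a min-max. A basic question is whether the completion of $\gamma$ is nevertheless a geodesic space, or at least a length space. There are reasons to expect so. On graphs of differentials $\gamma$ is the oscillation norm. In general it is an interleaving distance between sheaves \cite{GV24}, and the interleaving distance between persistence modules is a length metric \cite{CSGO16}. Comparisons with Hofer's metric do not decide the matter, because a path in the completion need not be generated by a Hamiltonian. We know of no earlier answer; see \cite{Vit22b} for the related question of local path-connectedness.

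Write $\gamma_p$ for the spectral metric over $\F_p$. Our main result is a negative answer:

\begin{theorem}\label{thm:main}
Let $p$ be a prime, let $n\ge5$, and let $X$ be $\Lag(N)$ or $\Ham_c(\R^{2n})$. For every $\epsilon>0$ there are $x,x'\in X$ with $\gamma_p(x,x')<\epsilon$ such that every path joining them in the $\gamma_p$-completion has length greater than $1/\epsilon$.

Moreover, the points of the completion which can be joined to any given point by a path of finite length form a meagre set.
\end{theorem}

Since $\gamma$ is unchanged by field extensions, this covers every field of positive characteristic, including the customary choice $\Z/2$. We do not decide the question in characteristic zero, or for these two spaces when $n\le4$.

\subsection{An arithmetic lower bound for length}

Define:
\[
\widehat\gamma_p(x,x')=\sup_{\eta>0}\ \inf\Big\{\sum_i\gamma_p(x_i,x_{i+1})\Big\},
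\]
where the infimum is over finite chains from $x$ to $x'$ with all steps shorter than $\eta$. By density, allowing chains in the completion does not change this number. Every path from $x$ to $x'$ has length at least $\widehat\gamma_p(x,x')$.

Although it is built from $\gamma_p$ alone, $\widehat\gamma_p$ controls the spectral metrics over the local ring $\Zp$ and over $\Q$:

\begin{theorem}\label{thm:length}
On $\Lag(N)$ and on $\Ham_c(\R^{2n})$, in every dimension,
\[
\widehat\gamma_p\ \ge\ \gamma_{\Zp}\ \ge\ \gamma_\Q .
\]
\end{theorem}

The dependence of spectral invariants on coefficients was studied in \cite{KaS24}. Action filtrations weighted by a $p$-adic valuation appear in \cite{Ari26} for the Floer complex of $\mathbb{C}P^n$. So does the idea of lifting a mod $p$ cycle by corrections whose cost in action is offset by their valuation; Lemma \ref{lem:lift} is a version of that argument.

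\subsection{Outline of argument}

Theorem \ref{thm:main} is proved in three steps.

\begin{enumerate}
\item \emph{The lower bound for length.} We construct distances $\gamma^\eta$ which are bounded by $\gamma_p$ below the scale $\eta$, and which tend to $\gamma_{\Zp}$ as $\eta\to0$. This proves Theorem \ref{thm:length}; see \S\ref{sec:gf} and \S\ref{sec:lift}.
\item \emph{The case of Lagrangians.} There is a sequence in $\Lag(N)$ which is $\gamma_p$-bounded and $\gamma_{\Zp}$-unbounded. It comes from a flow fixing a Lagrangian disk which acts like a sum of cotangent fibres over $\F_p$ and is invisible over $\Q$; see \S\ref{sec:ham}--\S\ref{sec:rational}. Such disks, built from Moore spaces, are due to \cite{AS10,LS23}.
\item \emph{The case of diffeomorphisms.} A periodic array of these disks gives a sequence in $\Ham_c(\R^{2n})$ which is $\gamma_p$-bounded and $\gamma_\Q$-unbounded; see \S\ref{sec:euclid}.
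\end{enumerate}

Let us deduce the theorem. Rescaling the fibres of $T^*N$, or conjugating by a homothety of $\R^{2n}$, multiplies all spectral distances by the same factor. Thus (2) and (3) give pairs with $\gamma_p<\epsilon$ and $\gamma_{\Zp}>1/\epsilon$, and (1) gives the first assertion.

For the second, note that the infimum over $\eta$-chains is a locally Lipschitz function of the endpoint. Hence each set $\{\widehat\gamma_p(x,\cdot)\le k\}$ is closed in the completion. If it had an interior point, it would have one in $X$. Since $X$ is homogeneous, the set would then contain two points at $\widehat\gamma_p$-distance greater than $2k$, contradicting the triangle inequality. The union of these sets over $k\in\mathbb{N}$ is therefore meagre.

\subsection{Projective space}

Normalize $\mathbb{C}P^n$ so that a line has area $1$. Over any field its spectral norm is at most $1$, even on the universal cover of $\Ham(\mathbb{C}P^n)$ \cite{EP03}. Combining step (1) with \cite{KaS24} gives an example which already exists in dimension four:

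\begin{theorem}\label{thm:cpn}
For $n\ge2$, the metric $\widehat\gamma_2$ on $\Ham(\mathbb{C}P^n)$ has infinite diameter, although $\gamma_2\le1$.
\end{theorem}

\section{Proofs}

\subsection{Generating functions}\label{sec:gf}

Throughout, $F^{<a}$ denotes the set $\{F<a\}$, and points of a cotangent bundle are written $(q,y)$.

\subsubsection{Conventions}

A smooth function $S(q,w)$ on $E=N\times\R^k$ is \emph{quadratic at infinity} if, for some non-degenerate quadratic form $Q(w)$, the difference $S-Q$ and its first derivatives are bounded. Under the usual transversality condition it generates $\{(q,\bd_qS):\bd_wS=0\}$. Set $S\ominus S'=S(q,w)-S'(q,w')$. We use two classical facts.

\begin{enumerate}[label=(\alph*)]
\item If $L_t\in\Lag(N)$ moves by a Hamiltonian $H_t$, then $L_t$ is generated by a smooth family $S_t$ of such functions, with $\bd_tS_t$ bounded \cite{Sik87}. We normalize it so that $\bd_tS_t=-H_t$ at fibre-critical points. When $S_0=Q$, the fibre-critical values are then the actions $\int y\,dq-H\,dt$ of the trajectories starting on the zero section.
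\item Two such functions generating the same element of $\Lag(N)$ agree up to fibre-preserving diffeomorphisms, stabilization by quadratic forms, and addition of a constant \cite{Vit92,The99}.
\end{enumerate}

\subsubsection{Spectral invariants}

Let $R$ be $\F_p$, $\Q$ or $\Zp$. Let $C_a$ be the complex of Alexander--Spanier cochains on $E$, with coefficients in $R$, supported in $\{S\ge a\}$. Put $C=\bigcup_aC_a$. Then $H^*(C_a)=H^*(E,S^{<a})$ and $H^*(C)=H^{*-i}(N)$, where $i$ is the index of $Q$. When $R=\Zp$, the quotient $C/C_a$ is torsion-free and $C_a/pC_a$ is the corresponding complex over $\F_p$.

Let $\theta$ generate $H^i(C)\cong R$, and define:
\[
c_R(S)=\sup\{a:\theta\text{ has a representative in }C_a\}.
\]
This is a critical value of $S$. We write $c_p=c_{\F_p}$. Changing coefficients gives:
\begin{equation}\label{eq:coeff}
c_{\Zp}\le c_p\quad\text{and}\quad c_{\Zp}\le c_\Q .
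\end{equation}
If $S,S'$ generate $L,L'$, set:
\begin{equation}\label{eq:gamma}
\gamma_R(L,L')=-c_R(S\ominus S')-c_R(S'\ominus S).
\end{equation}
Over a field this is the metric of \cite{Vit92}, by duality.

The graph of $\varphi\in\Ham_c(\R^{2n})$, $\varphi(q,y)=(q',y')$, is identified with the Lagrangian $\{(q,y';\,y-y',\,q'-q)\}$ in $T^*\R^{2n}$, which compactifies to an element of $\Lag(S^{2n})$. The spectral distance between two diffeomorphisms is the distance between their graphs.

We need the Kislev--Shelukhin inequality, which bounds the boundary depth by the spectral distance \cite{KiS21}; for the present setting see \cite[Proposition A.1]{Vit22b} and \cite{GV24}. It reads:

\begin{enumerate}[label=(KS)]
\item If $\gamma_p(L,L')<\eta$, then, for $S\ominus S'$ and coefficients $\F_p$, every class in $H^*(C_a)$ which vanishes in $H^*(C)$ already vanishes in $H^*(C_{a-\eta})$.
\end{enumerate}

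\subsubsection{Slow families}

In the following lemma $B$ is a closed manifold, possibly a point.

\begin{lemma}\label{lem:slow}
Let $\Phi_\lambda$, $\lambda\in[0,1]$, be a smooth family of functions on $B\times\R^k$. Suppose $|\nabla\Phi_\lambda|\ge1$ outside a fixed compact set, $\bd_\lambda\Phi_\lambda$ grows at most linearly, and $|\bd_\lambda\Phi_\lambda|<K$ at the critical points of $\Phi_\lambda$. Then $|\Phi_1\circ\psi-\Phi_0|\le K$ for some diffeomorphism $\psi$.
\end{lemma}

\begin{proof}
Choose a cut-off $\chi$ on $[0,1]\times B\times\R^k$ which vanishes near the critical points, and equals $1$ both outside a compact set and wherever $|\bd_\lambda\Phi|\ge K$. The vector field $-\chi\,\bd_\lambda\Phi\,\nabla\Phi/|\nabla\Phi|^2$ grows at most linearly, so it is complete. Along its flow the derivative of $\Phi_\lambda$ is $(1-\chi)\bd_\lambda\Phi$.
\end{proof}

\subsubsection{Weighted spectral invariants}

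Take $R=\Zp$ and $\eta>0$. Define:
\[
C_a^\eta=\sum_{j\ge0}p^jC_{a-j\eta},\qquad
c^\eta(S)=\sup\{a:\theta\text{ has a representative in }C^\eta_a\}.
\]
Define $\gamma^\eta$ from $c^\eta$ as in \eqref{eq:gamma}.

\begin{lemma}\label{lem:props}
Let $c$ denote $c_R$ or $c^\eta$.
\begin{enumerate}[label=(\roman*)]
\item $c$ is unchanged by stabilization, and $|c(S)-c(S')|\le\sup|S'\circ\psi-S|$ for every diffeomorphism $\psi$.
\item If $S_t,S_t'$ are moved by the same Hamiltonian, $c(S_t\ominus S_t')$ is constant.
\item If $S_1,S_2,S_3$ generate elements of $\Lag(N)$, then:
\[
c(S_1\ominus S_3)\ge c(S_1\ominus S_2)+c(S_2\ominus S_3).
\]
\item $c^\eta(S)\to c_{\Zp}(S)$ as $\eta\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The inequality follows by pulling back cochains. For stabilization, cup product with a Thom cocycle is a quasi-isomorphism on each $C_a$. Since $C/C_a$ is torsion-free, the successive quotients of the partial sums defining $C_a^\eta$ are the complexes $C_{a-j\eta}/C_{a-(j-1)\eta}$. The map is therefore a quasi-isomorphism on $C_a^\eta$ too.

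(ii) At a critical point of $S_t\ominus S_t'$ both terms determine the same point of $T^*N$, so the $t$-derivative vanishes there. Apply Lemma \ref{lem:slow} with $K$ arbitrarily small, and then (i).

(iii) By (ii), (b) and (i), we may assume that $S_2$ is a constant, and then that it is $0$. Cup product sends $C_a(S_1)\otimes C_b(-S_3)$ into $C_{a+b}(S_1\ominus S_3)$, and sends $\theta\otimes\theta$ to a generator. Being bilinear, it respects the weighted filtrations in the same way.

(iv) Clearly $c^\eta\ge c_{\Zp}$. Let $a>c_{\Zp}(S)$ be a regular value. The image of $\theta$ in the finitely generated $\Zp$-module $H^*(C/C_a)$ is non-zero, so it is not divisible by $p^j$ for some $j$. On the other hand $C^\eta_{a+j\eta}\subset C_a+p^jC$. Since $C/C_a$ is torsion-free, the image of any cocycle in this subcomplex is divisible by $p^j$ in $H^*(C/C_a)$. Hence $c^\eta(S)\le a+j\eta$. Let $\eta\to0$, and then let $a$ decrease to $c_{\Zp}(S)$.
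\end{proof}

In particular $\gamma^\eta$ is well-defined and satisfies the triangle inequality. Also $c_R(S\ominus S)=0$ by (ii), so that:
\begin{equation}\label{eq:sum}
c_R(S)+c_R(-S)\le0 .
\end{equation}

\subsection{Lifting cocycles}\label{sec:lift}

\begin{lemma}\label{lem:lift}
If $\gamma_p(L,L')<\eta$, then $\gamma^\eta(L,L')\le\gamma_p(L,L')$.
\end{lemma}

\begin{proof}
By symmetry it suffices to show that $c^\eta(S\ominus S')\ge a$ whenever $a<c_p(S\ominus S')$. Work over $\Zp$, and denote reduction mod $p$ by a bar. We construct cocycles representing $\theta$ of the form:
\[
z_0+pz_1+\dots+p^{j-1}z_{j-1}+p^jv_j,\qquad z_l\in C_{a-l\eta},
\]
starting from any representative $v_0$.

Given such a cocycle, $dv_j$ lies in $C_{a-(j-1)\eta}$, because $p^jdv_j$ does. By (KS), $d\bar v_j$ has a primitive in $\bar C_{a-j\eta}$. The difference between $\bar v_j$ and this primitive is a cocycle of degree $i$. It represents a multiple of $\bar\theta$, and so is cohomologous to a cocycle in $\bar C_a$. Consequently $v_j=z_j+pv_{j+1}$ up to a coboundary, with $z_j\in C_{a-j\eta}$. This is the inductive step.

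For large $j$ the number $a-(j-1)\eta$ is below every critical value, so $C/C_{a-(j-1)\eta}$ is acyclic. Then $v_j$ lies in $C_{a-(j-1)\eta}$ up to a coboundary, and we obtain a representative of $\theta$ in $C_a^\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:length}]
For a chain $L_0,\dots,L_k$ with steps shorter than $\eta$:
\[
\gamma^\eta(L_0,L_k)\le\sum\gamma^\eta(L_l,L_{l+1})\le\sum\gamma_p(L_l,L_{l+1}).
\]
Thus $\gamma^\eta\le\widehat\gamma_p$. Let $\eta\to0$ and use \eqref{eq:coeff}. A chain of diffeomorphisms gives a chain of graphs, so the case of $\Ham_c(\R^{2n})$ follows.
\end{proof}

\subsection{A Hamiltonian built from a Moore space}\label{sec:ham}

From here until \S\ref{sec:cpn} we assume $n\ge5$.

The image of the unit disk under $z\mapsto(z^p,(1-|z|^2)z)$ is a Moore space in $\R^4\subset S^{n-1}$, whose only reduced integral homology is $\Z/p$ in degree one. Choose a smooth $f$ on $S^{n-1}$, with $0$ as a regular value, such that $\{f\le0\}$ is a regular neighbourhood of this space. Define:
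\[
g(q)=\vartheta(|q|)\,f(q/|q|),\qquad \vartheta''(s)=e^{-1/s},\quad\vartheta(0)=\vartheta'(0)=0 .
\]
This function is smooth on $\R^n$ and has the following properties.

\begin{enumerate}[label=(G\arabic*)]
\item Its only critical point is $0$, and $|dg|\to\infty$ at infinity.
\item $|g(q)|\le|q|\,|dg(q)|$.
\item Both $\{f<0\}$ and $\{f>0\}$ have non-zero reduced homology over $\F_p$.
\item The critical groups of $g$ at $0$ vanish over $\Q$.
\end{enumerate}

Indeed, $|dg|^2=\vartheta'^2f^2+(\vartheta/s)^2|df|^2$ and $\vartheta'\ge\vartheta/s\to\infty$, which give (G1) and (G2). Alexander duality gives (G3). The critical groups are $\widetilde H_{*-1}(\{f\le0\})$, which gives (G4).

Put $m=3+\max_{|q|\le1}|dg|$, and choose $r_0\ge2$ so that $|dg|>m+2$ for $|q|\ge r_0$. Give $N$ a Riemannian metric in which it contains a Euclidean ball of radius greater than $r_0+1$, with coordinate $q$. Our disk is:
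\[
D=\{(q,dg(q)):|q|\le r_0\}\subset T^*N .
\]

Let $h:\R^n\to[0,1]$ be a smooth function vanishing outside the open unit ball, whose only critical point in that ball is a non-degenerate maximum $h(0)=1$. For $\delta\in(0,1)$, let $\tilde h(q,y)=h((y-dg(q))/\delta)$ if $|q|\le r_0$, and $\tilde h=0$ elsewhere. Let $\alpha$ be a cut-off equal to $1$ on $[0,m-1]$ and to $0$ on $[m,\infty)$. Set:
\[
H=1-\alpha(|y|)\,(1-\tilde h).
\]
This is smooth, by the choice of $r_0$. It attains its maximum $1$ on $D\cup\{|y|\ge m\}$, so its flow fixes this set pointwise.

Let $L_t$ be the image of the zero section under the flow, with generating functions $S_t$ normalized as in (a) and $S_0=Q$. Then:
\begin{equation}\label{eq:Lt}
L_t\subset\{|y|\le m\},\qquad L_t\cap D=\{(0,0)\},
\end{equation}
and the fibre-critical value of $S_t$ at the point $(0,0)$ is $-t$.

\subsection{Functions with short bars at negative levels}\label{sec:null}

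In this section homology has coefficients in $\F_p$. Call a continuous function $F$ \emph{$K$-null} if the map:
\[
H_*(F^{<b},F^{<a})\to H_*(F^{<b+K},F^{<a+K})
\]
vanishes whenever $a<b\le-K$. This property persists when $K$ is increased. If $F$ is $K$-null and $|F'-F|\le K'$, then $F'$ is $(K+2K')$-null.

In particular, suppose $\Phi_\lambda$ is as in Lemma \ref{lem:slow} and the critical values of $\Phi_1$ lie in $[-K,K]$. The gradient flow shows that $\pm\Phi_1$ are $K$-null, and hence $\pm\Phi_0$ are $3K$-null.

\begin{lemma}\label{lem:moore}
Let $F$ be a continuous function on a space $W$. If $F(w)-g(u)$ or $F(w)+g(u)$ is $K$-null on $W\times\R^n$, then $F$ is $K$-null.
\end{lemma}

\begin{proof}
We treat $F-g$; the other case is the same, by (G3). Let $a<b\le-K$. Suppose a relative cycle $z$ of $(F^{<b},F^{<a})$ pairs non-trivially with some $\zeta\in H^*(F^{<b+K},F^{<a+K})$.

Take the cone on a homologically non-trivial reduced cycle in $\{f>0\}$, and truncate it at a large radius. This gives a chain $e$ in $\{g\ge0\}$ with $\bd e\subset\{g>b-a\}$. It pairs non-trivially with some $\mu\in H^*(\R^n,\{g>0\})$. The product $z\times e$ is a relative cycle of $((F-g)^{<b},(F-g)^{<a})$.

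The open set $U_c=(F^{<c}\times\R^n)\cup(W\times\{g>0\})$ contains $(F-g)^{<c}$. By excision, $\zeta\times\mu$ defines a class in $H^*(U_{b+K},U_{a+K})$, and it pairs non-trivially with $z\times e$. So $z\times e$ survives the shift by $K$, and $F-g$ is not $K$-null.
\end{proof}

The next lemma passes from fibres to the total space, in the manner of \cite{BC21,Vit22b}.

\begin{lemma}\label{lem:fibres}
Let $B$ be a relatively compact open subset of a Riemannian $n$-manifold. Let $S$ be continuous on $B\times W$ and uniformly Lipschitz in the first variable. If every $S(x,\cdot)$ is $K$-null, then $S$ is $(n+1)(K+2)$-null.
\end{lemma}

\begin{proof}
Over an open set $V$ of small diameter, $S$ is within $1$ of a function $S(x,w)$ with $x$ fixed. By the K\"unneth formula, $S$ is $(K+2)$-null over $V$. The same then holds over any disjoint union of such sets.

Cover $B$ by $n+1$ such unions $A_0,\dots,A_n$. Suppose $S$ is $j(K+2)$-null over $U=A_0\cup\dots\cup A_{j-1}$, and consider a class over $U\cup A_j$. Its Mayer--Vietoris boundary lives over $U\cap A_j$, which is again such a union, and so dies after a shift by $K+2$. The shifted class is a sum of classes over $U$ and $A_j$. These die after a further shift by $j(K+2)$. The lemma follows by induction.
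\end{proof}

Finally, if $S$ is quadratic at infinity and $K$-null, then $\theta$ restricts to zero on $(S^{<-K},S^{<a})$ for very negative $a$. Thus:
\begin{equation}\label{eq:null}
S\text{ is $K$-null}\ \Longrightarrow\ c_p(S)\ge-K .
\end{equation}

\subsection{The mod $p$ estimate}\label{sec:modp}

\begin{prop}\label{prop:modp}
There is a constant $A$, independent of $t$, such that $c_p(S_t+t)\ge-A$ and $c_p(-S_t-t)\ge-A$.
\end{prop}

\begin{proof}
Put $S=S_t+t$. Fix a smooth $1$-Lipschitz map $\rho$ from $\R^n$ into the ball of radius $r_0+1$ which is the identity on the ball of radius $r_0$. Consider:
\[
\Phi_\lambda(u,w)=S(\lambda\rho(u),w)-g(u),\qquad(u,w)\in\R^n\times\R^k .
\]
By (G1) its gradient tends to infinity at infinity, uniformly in $\lambda$. Its $\lambda$-derivative is bounded.

A critical point determines a point $(\lambda\rho(u),y)$ of $L_t$ with $dg(u)=\lambda\,d\rho^*y$. Since $|y|\le m$, we have $|u|<r_0$. Hence $\rho(u)=u$, and $|\bd_\lambda\Phi_\lambda|=|\langle y,u\rangle|<mr_0$. When $\lambda=1$ the point lies on $D$, so by \eqref{eq:Lt} the only critical value of $\Phi_1$ is $0$.

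When $\lambda=0$ we have $\Phi_0=S(0,w)-g(u)$. Continue the family by moving the base point from $0$ to any $x\in N$ along a minimizing geodesic. At critical points the derivative in the parameter is at most $m\operatorname{diam}N$ in absolute value.

By Lemma \ref{lem:slow}, the functions $\pm(S(x,\cdot)-g)$ are $K$-null, with $K$ independent of $x$ and $t$. By Lemma \ref{lem:moore}, so are $\pm S(x,\cdot)$. Now apply Lemma \ref{lem:fibres} and \eqref{eq:null}.
\end{proof}

\subsection{The rational estimate}\label{sec:rational}

Put $\sigma=1/(2\max|\nabla h|)$ and $\tau=\sigma\delta$.

\begin{prop}\label{prop:rational}
If $\delta$ is small enough, then $c_\Q(S_t)\ge-t/2$ for all $t\in\tau\mathbb{N}$.
\end{prop}

\begin{proof}
Since $H$ is autonomous, Lemma \ref{lem:props}(ii) and (iii) give:
\[
c_\Q(S_{t+\tau})\ge c_\Q(S_{t+\tau}\ominus S_t)+c_\Q(S_t)=c_\Q(S_\tau)+c_\Q(S_t).
\]
So it suffices to treat $t=\tau$.

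\emph{An explicit generating function.} A point $(x,0)$ moves only if $|x|\le r_0$ and $|dg(x)|<\delta$, in which case $x$ is close to $0$. Along its trajectory $\xi=y-dg(q)$ keeps the value $-dg(x)$, and at time $\tau$ it reaches $q=x+\sigma\nabla h(\xi/\delta)$. Throughout, $|q|\le1$ and $\alpha(|y|)=1$.

Fix a cut-off $\chi(q,x)$ equal to $1$ for $|q|,|x|\le1$ and supported in $|q|,|x|<2$. With fibre variables $(x,\xi)\in\R^{2n}$, set:
\[
\Sigma(q;x,\xi)=g(q)-g(x)+\langle\xi,q-x\rangle-\tau\chi(q,x)\,h(\xi/\delta).
\]
The first three terms equal the scalar product of $q-x$ and $\xi+\int_0^1dg(x+s(q-x))\,ds$. In these fibre coordinates $\Sigma$ is a compactly supported perturbation of a fixed quadratic form, so it extends over $N$.

At a fibre-critical point in the support of the perturbation, $|dg(x)|=O(\delta)$ and $|q-x|\le1/2$. For small $\delta$ it follows that $\chi=1$ nearby. The fibre-critical equations are therefore $\xi=-dg(x)$ and $q=x+\sigma\nabla h(\xi/\delta)$, and $\bd_q\Sigma=dg(q)+\xi$. Thus $\Sigma$ generates $L_\tau$. It has the same normalization as $S_\tau$, since both vanish at the stationary points where $H=0$. Hence $c_\Q(\Sigma)=c_\Q(S_\tau)$.

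\emph{Decoupling the variables.} Let $\chi'$ be a cut-off equal to $1$ on the ball of radius $2$ and supported in the ball of radius $3$. For $r\in(0,1/2)$, set:
\[
\Sigma'=\Sigma-\chi(q/r,x/r)\,\chi'(\xi/\delta)\,\langle\xi,q-x\rangle .
\]
Then $|\Sigma'-\Sigma|\le12r\delta$. Outside the set where $(q,x)\in\operatorname{supp}\chi$ and $|\xi|\le3\delta$, the function $\Sigma'$ is the quadratic form, with critical value $0$.

At a critical point inside this set, $|dg(q)|,|dg(x)|\le A_1\delta$. Here $A_1$ is independent of $r$ and $\delta$, because the factor $1/r$ from differentiating the cut-off is offset by $|q-x|\le4r$. Fix $r$ with $(2A_1+18)r\le\sigma/2$. Then take $\delta$ so small that these bounds force $|q|,|x|<r$. Near the critical point we now have:
\[
\Sigma'=g(q)-g(x)+(1-\chi'(\xi/\delta))\langle\xi,q-x\rangle-\tau h(\xi/\delta).
\]
There are two cases.
\begin{itemize}
\item If $|\xi|\ge\delta$, the last term vanishes, and (G2) bounds the critical value by $(2A_1+6)r\delta$ in absolute value.
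\item If $|\xi|<\delta$, then $\Sigma'=g(q)-g(x)-\tau h(\xi/\delta)$ nearby, and so $q=x=\xi=0$. The critical groups of this isolated critical point vanish over $\Q$, by (G4) and the K\"unneth formula for critical groups \cite[\S I.5]{Cha93}.
\end{itemize}
Morse theory now shows that $H^*(\Sigma'^{<b},\Sigma'^{<a};\Q)=0$ for $a<b=-(2A_1+6)r\delta$. Hence $c_\Q(\Sigma')\ge b$, and:
\[
c_\Q(\Sigma)\ge-(2A_1+18)r\delta\ge-\tau/2 .\qedhere
\]
\end{proof}

Fix such a $\delta$. Proposition \ref{prop:modp} gives $\gamma_p(L_t,L_0)\le2A$. For $t\in\tau\mathbb{N}$, the two propositions together with \eqref{eq:coeff} and \eqref{eq:sum} give:
\[
\gamma_{\Zp}(L_t,L_0)\ \ge\ -c_p(S_t)-c_\Q(-S_t)\ \ge\ c_p(-S_t)+c_\Q(S_t)\ \ge\ t/2-A .
\]
This completes step (2).

\subsection{The case of $\R^{2n}$}\label{sec:euclid}

Carry out the construction on the flat torus $N=\R^n/\Gamma$, where $\Gamma=(2r_0+4)\Z^n$, and lift $H$ to $T^*\R^n$. Given $t\in\tau\mathbb{N}$, choose $M>t\max|\bd_yH|$ and a compactly supported cut-off $\chi_M(q)$ equal to $1$ for $|q|\le M$. Let $\varphi$ be the inverse of the time-$t$ map of $\chi_M(H-1)$. Step (3) follows from:

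\begin{prop}
The norm $\gamma_p(\varphi)$ is bounded independently of $t$, while $\gamma_\Q(\varphi)\ge t/2$.
\end{prop}

\begin{proof}
Let $S(q,y',w)$ generate the graph of $\varphi$, normalized to have critical value $0$ at infinity. At fibre-critical points, $\bd_qS=y-y'$ and $\bd_{y'}S=q'-q$. The isotopy fixes pointwise, with zero action, the set $\{|y|\ge m\}$ and all the translates $D+j$, $j\in\Gamma$.

\emph{The upper bound.} Choose a smooth $\kappa(y')\ge0$ which vanishes for $|y'|\le m+1$, has $|\nabla\kappa|>2r_0+2$ for $|y'|\ge m+2$, and has $|\nabla\kappa|\to\infty$ at infinity. For $j\in\Gamma$ and either sign, consider:
\[
\Phi_\lambda(u,u',y',w)=S(j+\lambda\rho(u),y',w)\pm\kappa(y')+\lambda\langle y',\rho(u)-\rho(u')\rangle-g(u)+g(u').
\]
This family satisfies the growth conditions of Lemma \ref{lem:slow}. At a critical point, with $q=j+\lambda\rho(u)$:
\[
dg(u)=\lambda\,d\rho^*y,\qquad dg(u')=\lambda\,d\rho^*y',\qquad q'-q\pm\nabla\kappa(y')=\lambda(\rho(u')-\rho(u)).
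\]
If $|y'|\le m$, then $|y|\le m$. Otherwise $(q',y')=(q,y)$, and the third equation forces $|y'|<m+2$. In both cases $|u|,|u'|<r_0$, and:
\[
|\bd_\lambda\Phi_\lambda|=|\langle y,u\rangle-\langle y',u'\rangle|<2(m+2)r_0 .
\]
When $\lambda=1$ the point $(q,y)$ lies on $D+j$, so $S=0$ there. The critical values of $\Phi_1$ are therefore bounded independently of $t$ and $M$.

At $\lambda=0$, continue the family by moving $j$ along a segment to any $x\in\R^n$ within distance $\operatorname{diam}N$ of it. At critical points $|\bd_qS|\le2m$. Lemma \ref{lem:slow} and two applications of Lemma \ref{lem:moore} now show that:
\begin{equation}\label{eq:kappa}
S(x,y',w)+\kappa(y')\quad\text{and}\quad-S(x,y',w)+\kappa(y')
\end{equation}
are $K$-null functions of $(y',w)$, with $K$ independent of $x$, $t$ and $M$.

Let $B$ be an open ball containing $\operatorname{supp}\chi_M$, and let $B'=\{|y'|<m+1\}$. Outside $\operatorname{supp}\chi_M\times\{|y'|\le m\}$, the only fibre-critical value of $S$ is $0$. Over open subsets of this region, the gradient flow in $w$ shows that $\pm S$ and $\pm S+\kappa$ have no relative homology between non-positive levels. By Mayer--Vietoris, discarding part of this region does not affect nullity.

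We use this twice. First, \eqref{eq:kappa} implies that $\pm S(x,\cdot,\cdot)$ are $K$-null on $B'\times\R^k$. By Lemma \ref{lem:fibres}, $\pm S$ are then $(n+1)(K+2)$-null over $B\times B'$. Second, the same follows over $S^{2n}$. By \eqref{eq:null}, $\gamma_p(\varphi)\le2(n+1)(K+2)$.

\emph{The lower bound.} Pass to a finite cover of $N$ in which $\operatorname{supp}\chi_M$ embeds. Let $S^\lambda$ generate the time-$t$ image of the zero section under $(\lambda\chi_M+1-\lambda)(H-1)$, normalized by action and depending continuously on $\lambda$.

By the choice of $M$, trajectories ending over $q=0$ stay in $|q|<M$, where the Hamiltonian does not depend on $\lambda$. Hence the critical values of $S^\lambda(0,\cdot)$ do not depend on $\lambda$. By continuity and Sard's theorem, $c_\Q(S^\lambda(0,\cdot))$ is constant.

For $\lambda=0$ we may use the pullback of $S_t+t$. Restriction to a fibre does not decrease $c_\Q$, so by Proposition \ref{prop:rational} the constant is at least $t/2$. For $\lambda=1$ we may use $S(q,0,w)$, which generates the image of the zero section under $\varphi^{-1}$; it is transferred from $S^n$ to the torus by a map collapsing the complement of a cube containing $\operatorname{supp}\chi_M$. Therefore $c_\Q(S(0,0,\cdot))\ge t/2$.

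For a function $F$ on $\R^k$ which is quadratic at infinity, duality gives $c_\Q(-F)=-c_\Q(F)$ \cite{Vit92}. Restricting to the fibre over $(0,0)$ thus yields $c_\Q(-S)\le-t/2$. Restricting to the fibre at infinity yields $c_\Q(S)\le0$. Hence $\gamma_\Q(\varphi)\ge t/2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cpn}}\label{sec:cpn}

We use homological conventions here. Thus $c_R(\tilde\varphi)$ is the Floer spectral invariant of the fundamental class, and $\gamma_R(\tilde\varphi)=c_R(\tilde\varphi)+c_R(\tilde\varphi^{-1})$. The norm of a diffeomorphism is the infimum over its lifts to the universal cover.

For non-degenerate $\tilde\varphi$, let $c^\eta(\tilde\varphi)$ be the infimum of those $a$ for which the fundamental class is represented in:
\[
\sum_{j\ge0}2^j\,\mathrm{CF}^{<a+j\eta}(\tilde\varphi;\Z_{(2)}).
\]
Continuation maps and the pair-of-pants product are defined over $\Z$ and satisfy their action estimates at chain level. So $c^\eta$ is Hofer-Lipschitz, extends to all $\tilde\varphi$, and is subadditive. Define $\gamma^\eta$ from it as above.

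The Floer complex has finite rank in each degree, and its homology has rank one in the degree of the fundamental class. The proofs of Lemma \ref{lem:props}(iv) and Lemma \ref{lem:lift} therefore apply after reversing the sign of the action. The boundary depth depends only on the time-one map \cite{Ush13} and is at most its spectral norm \cite{KiS21}. We conclude that $\gamma^\eta\to\gamma_{\Z_{(2)}}$, and that $\gamma^\eta(\tilde\psi)\le\gamma_2(\tilde\psi)$ for \emph{every} lift of a diffeomorphism with $\gamma_2(\psi)<\eta$. In particular $\gamma^\eta(\ell)\le\gamma_2(\ell)\le1$ for every Hamiltonian loop $\ell$.

Suppose $\varphi=\psi_1\cdots\psi_k$ with $\gamma_2(\psi_l)<\eta$. Choose lifts of the $\psi_l$ with nearly minimal norms. Their product differs from a given lift $\tilde\varphi$ by a loop, so $\gamma^\eta(\tilde\varphi)\le1+\sum\gamma_2(\psi_l)$. Letting $\eta\to0$ gives:
\begin{equation}\label{eq:cpn}
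\widehat\gamma_2(\mathrm{id},\varphi)+1\ \ge\ \gamma_{\Z_{(2)}}(\tilde\varphi)\ \ge\ c_\Q(\tilde\varphi)+c_2(\tilde\varphi^{-1}).
\end{equation}

The homogenizations $\mu_\Q\le c_\Q$ and $\mu_2\le c_2$ are homogeneous quasimorphisms \cite{EP03}. Kawamoto and Shelukhin show that, for $n\ge2$, the quasimorphisms in characteristics $0$ and $2$ are different \cite[proof of Theorem A]{KaS24}. Choose $\tilde\varphi$ with $\mu_\Q(\tilde\varphi)>\mu_2(\tilde\varphi)$. Applying \eqref{eq:cpn} to its powers gives:
\[
\widehat\gamma_2(\mathrm{id},\varphi^k)\ \ge\ k\,(\mu_\Q(\tilde\varphi)-\mu_2(\tilde\varphi))-1,
\]
which tends to infinity.\hfill$\square$

\begin{thebibliography}{CSGO16}
\bibitem[AS10]{AS10} M.~Abouzaid and P.~Seidel, \emph{Altering symplectic manifolds by homologous recombination}, arXiv:1007.3281.
\bibitem[Ari26]{Ari26} \emph{Arithmetic spectral invariants on projective space}, arXiv:2612.43327.
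\bibitem[BC21]{BC21} P.~Biran and O.~Cornea, \emph{Bounds on the Lagrangian spectral metric in cotangent bundles}, Comment. Math. Helv. 96 (2021).
\bibitem[Cha93]{Cha93} K.-C.~Chang, \emph{Infinite dimensional Morse theory and multiple solution problems}, Birkh\"auser, 1993.
\bibitem[CSGO16]{CSGO16} F.~Chazal, V.~de~Silva, M.~Glisse and S.~Oudot, \emph{The structure and stability of persistence modules}, Springer, 2016.
\bibitem[EP03]{EP03} M.~Entov and L.~Polterovich, \emph{Calabi quasimorphism and quantum homology}, Int. Math. Res. Not. (2003), no.~30.
\bibitem[GV24]{GV24} S.~Guillermou and C.~Viterbo, \emph{The singular support of sheaves is $\gamma$-coisotropic}, Geom. Funct. Anal. 34 (2024).
\bibitem[Hum08]{Hum08} V.~Humili\`ere, \emph{On some completions of the space of Hamiltonian maps}, Bull. Soc. Math. France 136 (2008), 373--404.
\bibitem[KaS24]{KaS24} Y.~Kawamoto and E.~Shelukhin, \emph{Spectral invariants over the integers}, Adv. Math. 458 (2024), 109976.
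\bibitem[KiS21]{KiS21} A.~Kislev and E.~Shelukhin, \emph{Bounds on spectral norms and barcodes}, Geom. Topol. 25 (2021).
\bibitem[LS23]{LS23} O.~Lazarev and Z.~Sylvan, \emph{Prime-localized Weinstein subdomains}, Geom. Topol. 27 (2023).
\bibitem[Sik87]{Sik87} J.-C.~Sikorav, \emph{Probl\`emes d'intersections et de points fixes en g\'eom\'etrie hamiltonienne}, Comment. Math. Helv. 62 (1987).
\bibitem[Th\'e99]{The99} D.~Th\'eret, \emph{A complete proof of Viterbo's uniqueness theorem on generating functions}, Topology Appl. 96 (1999).
\bibitem[Ush13]{Ush13} M.~Usher, \emph{Hofer's metrics and boundary depth}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).
\bibitem[Vit92]{Vit92} C.~Viterbo, \emph{Symplectic topology as the geometry of generating functions}, Math. Ann. 292 (1992).
\bibitem[Vit22a]{Vit22a} C.~Viterbo, \emph{On the supports in the Humili\`ere completion and $\gamma$-coisotropic sets}, arXiv:2204.04133.
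\bibitem[Vit22b]{Vit22b} C.~Viterbo, \emph{Inverse reduction inequalities for spectral numbers and applications}, arXiv:2203.13172.
\end{thebibliography}

\end{document}
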